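\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Removable sets for convex subequations]{The Critical Dimension of Removable Sets for Convex Invariant Subequations}
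\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal Hausdorff measure condition in Harvey and Lawson's removable singularity problem for subsolutions, for every convex $O(n)$-invariant cone subequation on a Riemannian $n$-manifold. For subsolutions which are bounded above, the critical dimension is $(n-1)(q-2)/(q-1)$, where $q$ is the dual Riesz characteristic; we also find it in each H\"older class. When $q=\infty$, no bound is needed. In particular, $k$-convex functions with $k\geq 2$ extend across every closed set of zero $(n-1)$-dimensional measure, a real counterpart of Shiffman's theorem.
\end{abstract}

\maketitle


\section{Introduction}


Let $(X^n,g)$ be a Riemannian manifold, $n\geq 2$, and let $F\subsetneq\Sym(n)$ be a closed convex cone of symmetric matrices which is $O(n)$-invariant and contains every $A\geq 0$. We call $F$ a \emph{convex invariant cone}. An upper semicontinuous function $u$ is \emph{$F$-subharmonic} if $\nabla^2u\in F$ in the viscosity sense. Subharmonic and convex functions are the two extreme examples. Between them lie the $k$-convex functions of Trudinger-Wang \cite{TW99}, for which $F=\Sigma_k:=\{\sigma_1\geq 0,\ldots,\sigma_k\geq0\}$, the $p$-plurisubharmonic ($p$-psh) functions of Harvey-Lawson, and the subsolutions of Pucci's minimal operator.

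In \cite{HL14}, Harvey and Lawson ask which closed sets $E\subset X$ are removable, in the sense that every $F$-subharmonic function on $X\setminus E$ which is locally bounded above near $E$ extends to an $F$-subharmonic function on $X$. For general subequations they show that polar sets are removable; see also \cite{Lab00, AGV13, CLN13}. They point out that this is a weak result for a convex cone, and in that case they use the linear theory to remove all sets of locally finite $\cH^{n-2}$-measure. For $\alpha$-H\"older functions, the linear theory similarly gives the condition $\cH^{n-2+\alpha}(E)=0$ (combine \cite{SY95} with \cite[Theorem 1.2]{CLN13}). To our knowledge, these are the best general results available. They are optimal for the Laplacian, but they do not depend on $F$.

We determine the optimal Hausdorff measure condition for each $F$. It is expressed through the \emph{dual Riesz characteristic} of \cite{HL18},
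\[
q:=\inf\{t\in\R\ |\ t\,e\otimes e-I\in F\}\in[n,\infty],\qquad |e|=1,
\]
by means of the numbers
\[
d_\alpha:=(n-1)\,\frac{q-2+\alpha}{q-1},\qquad 0\leq\alpha\leq 1.
\]
When $q=\infty$, we set $d_\alpha:=n-1$.

\begin{theorem}\label{extension_intro}
Let $F$ be a convex invariant cone, $E\subset X$ a closed set, and $u$ an $F$-subharmonic function on $X\setminus E$. Then $u$ extends to an $F$-subharmonic function on $X$ in each of the following cases:
\begin{enumerate}
\item $u$ is locally bounded above near $E$, and $\cH^{d_0}(E)=0$. If $q<\infty$, it is enough that $E$ have $\sigma$-finite $\cH^{d_0}$-measure.
\item $u\in C^{0,\alpha}_{\rm loc}(X)$ for some $0<\alpha\leq 1$, and $\cH^{d_\alpha}(E)=0$.
\end{enumerate}
\end{theorem}

The measure $\cH^{d_\alpha}$ cannot be replaced by any smaller Hausdorff measure. By a \emph{gauge} we mean a continuous increasing function $h$ with $h(0)=0$, and we read $C^{0,0}$ as $C^0$.

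\begin{theorem}\label{sharp_intro}
Let $F$ be a convex invariant cone with $q>2$, let $0\leq\alpha\leq1$, and let $h$ be a gauge with $h(t)=o(t^{d_\alpha})$ as $t\to0$. Then every sufficiently small geodesic ball $\Omega$ about a point of $X$ contains a compact set $E$ with
\[
\cH^h(E)=0\quad\text{and}\quad\dim_{\cH}E=d_\alpha,
\]
for which some $u\in C^{0,\alpha}(\Omega)$ is $F$-subharmonic on $\Omega\setminus E$ but not even subharmonic on $\Omega$.
\end{theorem}

The assumption $q>2$ only excludes the Laplacian on a surface, where the answer is classical. Computing $q$ in two standard families gives:

\begin{corollary}\label{examples_intro}
The least dimension of a set which is not removable for bounded subsolutions in $\R^n$ is
\begin{enumerate}
\item $n-1-\lambda/\Lambda$, for Pucci's inequality $\mathcal{M}^-_{\lambda,\Lambda}(\nabla^2u)\geq0$ with $0<\lambda<\Lambda$;
\item $\min\{n-1,\ 2n-2-p\}$, for $p$-psh functions with $p\in[1,n)$.
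\end{enumerate}
\end{corollary}

Thus the critical dimension is strictly larger than $n-2$ for every $F$ other than the Laplacian. It also moves in the opposite direction to the bound coming from polar sets. For Pucci's operator, that bound is $(n-1)\lambda/\Lambda-1$ \cite{AGV13, HL14}, which decreases as the operator degenerates, while $n-1-\lambda/\Lambda$ increases.

To prove Theorem \ref{extension_intro}, we pass to an equation in divergence form. Trudinger-Wang \cite{TW99} observed that $k$-convex functions are subsolutions of the $r$-Laplacian for a range of $r$, and used large $r$ to obtain gradient estimates. For removability the relevant exponent is the smallest one, which for a general $F$ is $r=1+\frac{n-1}{q-1}\in[1,2]$. We carry the $r$-Laplace inequality across $E$ with the methods of Serrin \cite{Ser64} and Kilpel\"ainen-Zhong \cite{KZ02}. That inequality only tests the Hessian in a way adapted to the gradient, but we can point the gradient in any direction by adding a steep convex function. This makes the extension subharmonic, and a theorem of Caffarelli-Li-Nirenberg \cite{CLN13} then recovers $F$.

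The reduction forgets most of $F$, so it is not obvious that it should be sharp. For Theorem \ref{sharp_intro}, we start from a function with a concave crease along a sphere, and cover the crease with about $s^{1-n}$ radial subsolutions of width $s$, each truncated at a much smaller radius $t$. This removes the old crease and creates new ones of radius $t$, while raising the function by about $s^{q-1}t^{2-q}$. If that height is to be of order $t^\alpha$, the number of new creases is of order $t^{-d_\alpha}$. We obtain $E$ by iteration.

When $q<\infty$, the same radial subsolutions show that an upper bound on $u$ is needed even if $E$ is a point. When $q=\infty$, it is automatic:

\begin{theorem}\label{Shiffman_intro}
Suppose that $q=\infty$, and that $E\subset X$ is closed with $\cH^{n-1}(E)=0$. Then every $F$-subharmonic function on $X\setminus E$ extends to an $F$-subharmonic function on $X$.

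This applies to $k$-convex functions for $2\leq k\leq n$, and to $p$-psh functions for $1\leq p\leq n-1$.
\end{theorem}

Theorem \ref{Shiffman_intro} is a real counterpart of Shiffman's theorem \cite{Shi72} that plurisubharmonic functions in $\mathbb{C}^n$ extend across closed sets of zero $\cH^{2n-2}$-measure. Here the codimension is one instead of two. For convex functions in $\R^n$ it is known, and follows by restricting to lines \cite{TT10}. For $k$-convex functions, Shiffman's slicing argument gives an upper bound only when $\cH^{k-1}(E)=0$ \cite[Lemma 6.2]{HL14}. Our proof is closer to De Giorgi and Stampacchia's theorem on the minimal surface equation \cite{DGS65}.

These results settle the question as far as it can be answered by Hausdorff measures. They do not characterize individual removable sets, and they do not address non-convex cones.

The paper is organized as follows. Section \ref{section_background} collects the facts we need about subequations, capacities and null sets. Theorem \ref{extension_intro} is proved in Section \ref{section_extension}, and Theorem \ref{sharp_intro} and Corollary \ref{examples_intro} in Section \ref{section_construction}. In Section \ref{section_Shiffman} we prove Theorem \ref{Shiffman_intro}, in a form which allows lower order terms (Theorem \ref{Shiffman}).


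\section{Background and Notation}\label{section_background}


The metric $g$ is smooth, and $X$ has no boundary. Gradients, Hessians and integrals are taken with respect to $g$. Outside of Section \ref{section_construction}, $B_s(x)$ denotes a ball in a coordinate chart. The eigenvalues of $A\in\Sym(n)$ are $\lambda_1\leq\cdots\leq\lambda_n$.

\begin{definition}
Let $u:X\to[-\infty,\infty)$ be upper semicontinuous. A {\bf test function} for $u$ at $x$ is a $C^2$ function $\vp$ with $u\leq\vp$ near $x$ and $u(x)=\vp(x)$. Given a closed subset $G$ of the $2$-jet bundle of $X$, we say that $u$ is {\bf $G$-subharmonic} if, for each $x$, the $2$-jet at $x$ of each test function for $u$ at $x$ lies in $G$.
\end{definition}

A convex invariant cone $F$ defines such a set $G$ by the condition $\nabla^2\vp\in F$, read in any orthonormal frame. The $F$-subharmonic functions include the constants, and they are preserved by finite maxima, by uniform limits, and by adding convex $C^2$ functions \cite[Section 2]{HL11}.

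If $E$ is closed with empty interior, and $u$ is upper semicontinuous on $X\setminus E$ and locally bounded above near $E$, its {\bf canonical extension} is the upper semicontinuous function
\[
U(x):=\lim_{s\to0}\ \sup_{B_s(x)\setminus E}u.
\]

We will use the following classical facts from linear potential theory; see \cite{HL13} for the passage between viscosity and distributional subsolutions. Let $L=a^{ij}\partial_i\partial_j+b^i\partial_i$ have smooth coefficients, with $(a^{ij})>0$. A locally bounded viscosity subsolution $u$ of $L$ satisfies $Lu\geq0$ as a distribution, belongs to $W^{1,2}_{\rm loc}$, and obeys
\begin{equation}\label{esslimsup}
u(x)=\operatorname*{ess\,lim\,sup}_{y\to x}u(y)\quad\text{for every }x.
\end{equation}


\subsection{Convex invariant cones}


For real $p\in[1,n]$, the $p$-psh functions are defined by the cone
\[
\cP_p:=\{\lambda_1+\cdots+\lambda_{\lfloor p\rfloor}+(p-\lfloor p\rfloor)\lambda_{\lfloor p\rfloor+1}\geq0\}.
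\]
These cones increase with $p$. We mostly need the top of the range, where
\begin{equation}\label{P_delta}
\cP_{n-1+\delta}=\{A\ |\ \tr A\geq(1-\delta)\langle Ae,e\rangle\text{ for all }|e|=1\},\qquad0\leq\delta\leq1.
\end{equation}
Given $F$, we put
\[
\delta:=\frac{n-1}{q-1},\qquad\text{so that}\qquad d_\alpha=n-1-\delta+\alpha\delta .
\]

\begin{proposition}\label{largest_cone}
Every convex invariant cone $F$ has $q\geq n$, and $F\subset\cP_{n-1+\delta}$.
\end{proposition}
\begin{proof}
Let $A\in F$. Averaging over $O(n)$ gives $(\tr A)I\in F$. If $\tr A<0$, then $-I\in F$, which forces $F=\Sym(n)$. So $\tr\geq0$ on $F$, and hence $q\geq n$.

Fix a unit vector $e$, and write $a=\langle Ae,e\rangle$ and $\tr A=a+(n-1)b$. We must show that $\delta a+(n-1)b\geq0$. If $b\geq0$, this holds because
\[
\delta a+(n-1)b=\delta\tr A+(1-\delta)(n-1)b.
\]
Suppose that $b<0$. Averaging $A$ over the stabilizer of $e$ and dividing by $|b|$ gives $(1+a/|b|)\,e\otimes e-I\in F$. Hence $q<\infty$ and $a\geq(q-1)|b|$, as required.
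\end{proof}

The matrix $t\,e\otimes e-I$ never lies in $\cP_{n-1}$, so $q=\infty$ if and only if $F\subset\cP_{n-1}$. This is the case for $\Sigma_k$ with $k\geq2$, since $\sigma_1,\sigma_2\geq0$ gives $\lambda_n\leq(\sum\lambda_i^2)^{1/2}\leq\tr A$.


\subsection{Sets of zero capacity}


\begin{definition}\label{capacity}
Let $1\leq r\leq2$. A closed set $E\subset X$ has {\bf zero $r$-capacity} if, for each compact $K\subset E$, there are Lipschitz functions $\chi_j:X\to[0,1]$, each vanishing near $K$, such that $\chi_j\to1$ a.e.\ and $\norm{\nabla\chi_j}_{L^r}\to0$.
\end{definition}

Such a set has zero volume. We will use the standard criteria:

\begin{proposition}[\cite{EG92}; {\cite[Chapter 2]{HKM93}}]\label{Hausdorff_capacity}
If $\cH^{n-1}(E)=0$, then $E$ has zero $1$-capacity. If $1<r\leq2$ and $E$ has $\sigma$-finite $\cH^{n-r}$-measure, then $E$ has zero $r$-capacity.
\end{proposition}


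\subsection{Sets of zero volume}


Once a function is known to be subharmonic across $E$, any other differential inequality follows it. This is due to Caffarelli-Li-Nirenberg \cite[Theorem 1.2]{CLN13}; see also Dinew-Dinew \cite{DD21}. We give a short version of the argument in the form we need.

\begin{proposition}\label{null_sets}
Let $U$ be subharmonic on $X$, let $E$ be a closed set of zero volume, and let $G$ be a closed set of $2$-jets. If $U$ is $G$-subharmonic on $X\setminus E$, then it is $G$-subharmonic on $X$.
\end{proposition}
\begin{proof}
Let $\vp$ be a test function for $U$ at the origin of a chart. Add $|x|^4$ to $\vp$, which does not change its $2$-jet there, and set
\[
v:=\max\{U,\,U(0)-1\}-\vp.
\]
On a small closed ball $\overline B$ about $0$, the function $v$ is bounded, $v\leq-|x|^4$, $v(0)=0$ and $\Delta v\geq-C$.

For small $\eta>0$, let $K_\eta$ be the set of points at which $v(x)-\xi\cdot x$ attains its maximum over $\overline B$, for some $|\xi|\leq\eta$. That maximum is non-negative, so $|x|\leq\eta^{1/3}$ and $-\eta^{4/3}\leq v(x)\leq0$ on $K_\eta$. In particular $v=U-\vp$ on $K_\eta$. Hence, at each point of $K_\eta$, the function $U$ has a test function of the form $\vp+\xi\cdot x+c$, and the $2$-jets of these converge to that of $\vp$ at $0$ as $\eta\to0$. Since $G$ is closed, it is enough to show that $K_\eta\not\subset E$.

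Take $x_1,x_2\in K_\eta$, with slopes $\xi_1,\xi_2$, and let $\ell_i\geq v$ be the affine function of slope $\xi_i$ with $\ell_i(x_i)=v(x_i)$. Then $w:=\ell_1-v$ satisfies $w\geq0$, $w(x_1)=0$ and $\Delta w\leq C$. For small $s>|x_1-x_2|$, the weak Harnack inequality \cite[Theorem 8.18]{GT83} and \eqref{esslimsup} give
\[
s^{-n}\int_{B_{2s}(x_1)}w\leq C\Big(\operatorname*{ess\,inf}_{B_s(x_1)}w+s^2\Big)=Cs^2.
\]
On the other hand $\ell_1(x_2)\geq\ell_2(x_2)$, so that
\[
w(y)\geq\ell_1(y)-\ell_2(y)\geq(\xi_1-\xi_2)\cdot(y-x_2).
\]
Integrating the positive part over $B_s(x_2)$ gives $|\xi_1-\xi_2|\leq Cs$. The slope is therefore a Lipschitz function on $K_\eta$. Its image is the whole ball $\{|\xi|\leq\eta\}$, so $K_\eta$ cannot have zero volume.
\end{proof}


\section{Extension of Bounded and H\"older Subsolutions}\label{section_extension}


In this section we fix $\delta\in[0,1]$, and write
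\[
r:=1+\delta,\qquad a(\xi):=|\xi|^{\delta-1}\xi,\qquad\Delta_r\vp:=\dv a(\nabla\vp),
\]
with $a(0):=0$. We have $\langle a(\xi)-a(\zeta),\xi-\zeta\rangle\geq0$, with strict inequality if $\delta>0$ and $\xi\neq\zeta$. Where $\nabla\vp\neq0$,
\begin{equation}\label{r_Laplacian}
\Delta_r\vp=|\nabla\vp|^{\delta-1}\big(\Delta\vp-(1-\delta)\nabla^2\vp(\nu,\nu)\big),\qquad\nu:=\frac{\nabla\vp}{|\nabla\vp|}.
\end{equation}

Theorem \ref{extension_intro} will follow from:

\begin{theorem}\label{extension}
Let $E\subset X$ be closed and let $u$ be $(n-1+\delta)$-psh on $X\setminus E$. Assume one of the following:
\begin{enumerate}
\item[(a)] $u$ is locally bounded above near $E$, and $E$ has zero $r$-capacity;
\item[(b)] $\delta>0$, $u\in C^{0,\alpha}_{\rm loc}(X)$ with $0<\alpha\leq1$, and $\cH^{n-r+\alpha\delta}(E)=0$.
\end{enumerate}
Then the canonical extension $U$ is $(n-1+\delta)$-psh on $X$.
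\end{theorem}


\subsection{An inequality in divergence form}


\begin{proposition}\label{weak_form}
Let $u$ be a locally bounded $(n-1+\delta)$-psh function on an open set $Y\subset X$. Then $u\in W^{1,2}_{\rm loc}(Y)$, and
\begin{equation}\label{weak}
\int\langle a(\nabla u),\nabla\psi\rangle\leq0
\end{equation}
for every $0\leq\psi\in W^{1,r}(Y)$ with compact support.
\end{proposition}
\begin{proof}
As $u$ is subharmonic and locally bounded, it lies in $W^{1,2}_{\rm loc}$. Thus $a(\nabla u)\in L^{r/\delta}_{\rm loc}$, where $r/\delta\in[2,\infty]$ is the exponent conjugate to $r$. By density and a partition of unity, we may assume that $\psi$ is smooth and supported in a chart carrying an orthonormal frame $e_1,\ldots,e_n$.

Put $L_{ij}f:=\nabla^2f(e_i,e_j)$. For a unit vector $\xi\in\R^n$ and a positive number $\theta\in[\delta,1]$, define
\[
L_{\xi,\theta}:=\sum_iL_{ii}-(1-\theta)\sum_{i,j}\xi_i\xi_jL_{ij}.
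\]
This operator is elliptic, and $u$ is a viscosity subsolution of it by \eqref{P_delta}, since $\cP_{n-1+\delta}\subset\cP_{n-1+\theta}$. Hence $L_{\xi,\theta}u\geq0$ as a distribution.

Let $u_\e$ be the mollification of $u$ in the chart. Since $\nabla u\in L^2_{\rm loc}$, Friedrichs' commutator lemma shows that
\[
R_\e:=2\sum_{i,j}\big|L_{ij}u_\e-(L_{ij}u)_\e\big|\longrightarrow0\quad\text{in }L^2_{\rm loc}.
\]
We have $L_{\xi,\theta}u_\e\geq-R_\e$ at every point, for all $\xi$ and $\theta$ at once.

For $\tau>0$, let $a_\tau(\xi):=(\tau^2+|\xi|^2)^{\frac{\delta-1}2}\xi$. Then
\[
\dv a_\tau(\nabla u_\e)=(\tau^2+|\nabla u_\e|^2)^{\frac{\delta-1}2}\left(\Delta u_\e-(1-\delta)\frac{\nabla^2u_\e(\nabla u_\e,\nabla u_\e)}{\tau^2+|\nabla u_\e|^2}\right).
\]
At any given point the bracket equals $L_{\xi,\theta}u_\e$, where $\xi$ is the direction of $\nabla u_\e$ (arbitrary if $\nabla u_\e=0$) and
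\[
1-\theta=(1-\delta)\frac{|\nabla u_\e|^2}{\tau^2+|\nabla u_\e|^2}.
\]
It follows that
\[
\int\langle a_\tau(\nabla u_\e),\nabla\psi\rangle\leq\tau^{\delta-1}\int R_\e\psi.
\]
Let $\e\to0$, using that $a_\tau$ is Lipschitz. Then let $\tau\to0$, using dominated convergence and $|a_\tau(\xi)|\leq1+|\xi|$.
\end{proof}


\subsection{Crossing the singular set}


We next show that the $r$-Laplace inequality persists on $E$. In case (b) we follow the obstacle problem method of \cite{KZ02}, for which we recall two results. They apply when $r>1$, since in a chart $\Delta_r$ is, up to the volume density, an operator of the class studied in \cite{HKM93, KM94}.

\begin{proposition}[{\cite[Theorems 3.21 and 3.67]{HKM93}}]\label{obstacle}
Let $B$ be a coordinate ball, $u\in C(\overline B)$ and $f\in W^{1,r}(B)$. If the class $\{w\in f+W_0^{1,r}(B)\ |\ w\geq u\text{ a.e.}\}$ is non-empty, then $\int_B|\nabla w|^r$ has a unique minimizer $w$ in it. This $w$ is continuous in $B$, and $\mu:=-\Delta_rw$ is a non-negative measure which vanishes on $\{w>u\}$.
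\end{proposition}

The second is a consequence of the lower bound by the Wolff potential.

\begin{proposition}[{\cite[Theorem 1.6]{KM94}}]\label{Wolff}
Let $v\geq0$ be a continuous $W^{1,r}$ function on $B_{6s}(x)$ with $\mu:=-\Delta_rv\geq0$. Then $\mu(B_s(x))\leq Cs^{n-r}v(x)^{r-1}$, where $C$ depends only on $n$, $r$ and bounds for $g$ in the chart.
\end{proposition}

\begin{proposition}\label{crossing}
In the setting of Theorem \ref{extension}, assume also that $u$ is bounded below. If $\vp$ is a test function for $U$ at $x_0\in X$ with $\nabla\vp(x_0)\neq0$, then $\Delta_r\vp(x_0)\geq0$.
\end{proposition}
\begin{proof}
We may assume that $u\geq0$, and that $x_0$ is the origin of a chart. Suppose that $\Delta_r\vp(0)<0$. After adding $|x|^4$ to $\vp$, we can find a small ball $B$ about $0$ such that
\[
U\leq\vp-|x|^4,\qquad\nabla\vp\neq0,\qquad\Delta_r\vp<0\qquad\text{on }\overline B.
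\]
Fix $\e>0$ so small that $U<\vp-\e$ outside a compact subset of $B$. We will show that
\begin{equation}\label{goal}
u\leq\vp-\e\quad\text{a.e.\ in }B.
\end{equation}
By \eqref{esslimsup}, this inequality then holds everywhere on $B\setminus E$. So $U(0)\leq\vp(0)-\e$, which is a contradiction.

\medskip

\noindent\emph{Case (a).} Let $\zeta\geq0$ be a smooth cutoff which equals $1$ on $B$, and let $\chi_j$ be as in Definition \ref{capacity} for $K=E\cap\operatorname{supp}\zeta$. Set $\eta:=\zeta\chi_j$. Taking $\psi=\eta^ru$ in \eqref{weak} gives
\[
\int\eta^r|\nabla u|^r\leq r\int u\,\eta^\delta|\nabla u|^\delta|\nabla\eta|.
\]
Since $u$ is bounded on $\operatorname{supp}\zeta\setminus E$, H\"older's inequality yields $\norm{\eta\nabla u}_{L^r}\leq C\norm{\nabla\eta}_{L^r}$. The right-hand side is bounded in $j$, so $\nabla u\in L^r(B\setminus E)$ by Fatou's lemma. Hence
\[
Z:=a(\nabla u)-a(\nabla\vp)\in L^{r/\delta}(B\setminus E).
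\]

Now let $w:=(u-\vp+\e)_+$ on $B\setminus E$, so that $0\leq w\leq\e$. We take $\psi=\chi_jw$ in \eqref{weak}, and integrate the term $\langle a(\nabla\vp),\nabla\psi\rangle$ by parts, to get
\[
\int_B\chi_j\langle Z,\nabla w\rangle+\int_B\chi_jw\,(-\Delta_r\vp)\leq\e\norm{Z}_{L^{r/\delta}}\norm{\nabla\chi_j}_{L^r}.
\]
The first integrand is non-negative by the monotonicity of $a$, and the right-hand side tends to $0$. As $-\Delta_r\vp>0$, we conclude that $w=0$ a.e., which is \eqref{goal}.

\medskip

\noindent\emph{Case (b).} Apply Proposition \ref{obstacle} with obstacle $u$ and $f=\vp-\e$. The class of competitors contains $\vp-\e+\e\zeta$ for a suitable $\zeta\in C_c^\infty(B)$, so we obtain a minimizer $w$ and a measure $\mu$. We claim that $\mu=0$.

First let $B'\Subset B\setminus E$ be a ball, and let $w'$ minimize the energy in $w+W^{1,r}_0(B')$, so that $\Delta_rw'=0$. Since $0\leq(u-w')_+\leq(w-w')_+$, we have $(u-w')_+\in W_0^{1,r}(B')$. By \eqref{weak},
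\[
\int_{B'}\langle a(\nabla u)-a(\nabla w'),\nabla(u-w')_+\rangle\leq0,
\]
and strict monotonicity gives $u\leq w'$. Thus $w'$, extended by $w$, is a competitor whose energy is at most that of $w$. By uniqueness $w'=w$, and so $\mu(B\setminus E)=0$.

Next let $x\in B\cap\operatorname{supp}\mu$, so that $w(x)=u(x)$, and suppose that $B_{6s}(x)\subset B$. If $H$ is the H\"older constant of $u$ on $B$, then
\[
v:=w-u(x)+H(6s)^\alpha
\]
is non-negative on $B_{6s}(x)$, and $v(x)=H(6s)^\alpha$. Proposition \ref{Wolff} gives
\[
\mu(B_s(x))\leq Cs^{n-r+\alpha\delta}.
\]
Any compact subset of $B\cap E\cap\operatorname{supp}\mu$ can be covered by such balls with $\sum s_i^{n-r+\alpha\delta}$ arbitrarily small. Hence $\mu(B\cap E)=0$, and the claim follows.

We now have $\Delta_rw=0>\Delta_r\vp$ and $w-(\vp-\e)\in W_0^{1,r}(B)$. Testing with $(w-\vp+\e)_+$ shows that $w\leq\vp-\e$. Since $u\leq w$, this proves \eqref{goal}.
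\end{proof}


\subsection{Recovering the Hessian}


\begin{proof}[Proof of Theorem \ref{extension}]
Let $\vp$ be a test function for $U$ at $x_0$. It remains one if we replace $u$ by $\max\{u,U(x_0)-1\}$, so we may assume that $u$ is bounded below.

Fix a unit vector $e\in T_{x_0}X$, and take normal coordinates at $x_0$ with $\partial_1=e$. For $T,\eta>0$, put
\[
\ell:=Tx_1+\eta|x|^2.
\]
Then $\nabla^2\ell(x_0)=2\eta g$, so $\ell$ is convex on a neighborhood of $x_0$. On that neighborhood $u+\ell$ satisfies the hypotheses of Proposition \ref{crossing}, and its canonical extension $U+\ell$ has the test function $\vp+\ell$ at $x_0$. For large $T$, \eqref{r_Laplacian} therefore gives
\[
\tr A\geq(1-\delta)A(\nu_T,\nu_T),
\]
where
\[
A:=\nabla^2\vp(x_0)+2\eta g,\qquad\nu_T:=\frac{\nabla\vp(x_0)+Te}{|\nabla\vp(x_0)+Te|}.
\]
Let $T\to\infty$, so that $\nu_T\to e$, and then let $\eta\to0$. Since $e$ was arbitrary, $\nabla^2\vp(x_0)\in\cP_{n-1+\delta}$ by \eqref{P_delta}.
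\end{proof}

\begin{proof}[Proof of Theorem \ref{extension_intro}]
Take $\delta=\frac{n-1}{q-1}$, so that $d_\alpha=n-r+\alpha\delta$. By Proposition \ref{largest_cone}, $u$ is $(n-1+\delta)$-psh on $X\setminus E$. In case (1), and in case (2) with $\delta=0$, hypothesis (a) of Theorem \ref{extension} holds by Proposition \ref{Hausdorff_capacity}. In case (2) with $\delta>0$, hypothesis (b) holds. So $U$ is $(n-1+\delta)$-psh on $X$, and in particular subharmonic. By Proposition \ref{null_sets}, it is $F$-subharmonic.
\end{proof}


\section{Construction of Non-Removable Sets}\label{section_construction}


All balls in this section are geodesic, and $\rho_y:=\dist(\cdot,y)$. Fix $x_0\in X$ and let $\Omega:=B_{2R}(x_0)$. We take $R<1/4$ so small that $\Omega$ is relatively compact and strongly convex, $\rho_{x_0}^2$ is smooth and convex on $\Omega$, and, for each $y\in\Omega$, the function $\rho_y$ is smooth on $\Omega\setminus\{y\}$ with
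\begin{equation}\label{Hessian_comparison}
\nabla^2\rho_y\leq\Big(\frac1{\rho_y}+1\Big)(g-d\rho_y\otimes d\rho_y).
\end{equation}
This is possible by the Hessian comparison theorem.


\subsection{A radial subsolution}


Suppose that $q<\infty$. Since $F$ is closed, it contains $q\,e\otimes e-I$. In $\R^n$, and for $q>2$, this says that $|x|^{2-q}$ is $F$-subharmonic away from $0$. On $X$ we absorb the error in \eqref{Hessian_comparison} by a lower order change of the profile. This is a standard device; see e.g.\ \cite{CM22} for the complex Hessian operator. For $s>0$, define
\[
k_s(t):=\int_t^{2s}(\tau\exp\tau)^{1-q}\,d\tau.
\]

\begin{proposition}\label{radial}
For each $y\in\Omega$, the function $k_s(\rho_y)$ is $F$-subharmonic on $\Omega\setminus\{y\}$, and tends to $+\infty$ at $y$.
\end{proposition}
\begin{proof}
We have $k_s'<0$ and $k_s''(t)=(q-1)(1+1/t)|k_s'(t)|$. Writing $\rho=\rho_y$, \eqref{Hessian_comparison} gives
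\[
\nabla^2k_s(\rho)=k_s''\,d\rho\otimes d\rho-|k_s'|\nabla^2\rho\geq|k_s'|\Big(\frac1\rho+1\Big)(q\,d\rho\otimes d\rho-g).
\]
The right-hand side lies in $F$, and so the left-hand side does too. The integral defining $k_s$ diverges at $0$ because $q\geq2$.
\end{proof}

We will need some bounds for $k_s$ when $q>2$ and $3s\leq1$. On $(0,1]$ we have $(3\tau)^{1-q}\leq|k_s'(\tau)|\leq\tau^{1-q}$. So, with $C_0:=8\cdot9^{q-1}$,
\begin{equation}\label{profile_bounds}
C_0s^{q-1}k_s(s)\geq8s,\qquad C_0s^{q-1}k_s(5s/2)\leq-4s,\qquad k_s(t)\leq\frac{t^{2-q}}{q-2}.
\end{equation}


\subsection{Replacing a crease by smaller ones}


\begin{definition}
A {\bf creased subsolution} is a pair $(u,S)$, where $S\subset\Omega$ is a finite union of geodesic spheres, and $u$ is a Lipschitz function on $\Omega$ which is $F$-subharmonic on $\Omega\setminus S$.
\end{definition}

\begin{proposition}\label{replacement}
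Suppose that $2<q<\infty$ and $0\leq\alpha<1$. Let $(u,S)$ be a creased subsolution, and let $\e>0$. There is a constant $C_1$ such that, for all sufficiently small $t>0$, there is a creased subsolution $(u',S')$ with the following properties:
\begin{enumerate}
\item $S'$ is a union of at most $C_1t^{-d_\alpha}$ spheres of radius $t$, with centers on $S$;
\item $\norm{u'-u}_{C^{0,\alpha}(\Omega)}\leq C_q\e$, where $C_q$ depends only on $q$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $L>0$ be a Lipschitz constant for $u$. Given $t$, define $s$ and $M$ by
\begin{equation}\label{scales}
M=C_0Ls^{q-1}=\e\,t^{q-2+\alpha}.
\end{equation}
Then $s$ is a constant multiple of $t^{d_\alpha/(n-1)}$, and $0<d_\alpha/(n-1)<1$. For small $t$ we therefore have
\[
t<s,\qquad3s<\min\{1,\dist(S,\partial\Omega)\},\qquad L\leq\e t^{\alpha-1}.
\]
As $S$ is a finite union of compact hypersurfaces, there is a finite set $Y\subset S$ such that
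\[
S\subset\bigcup_{y\in Y}B_s(y),\qquad\#Y\leq C(S)\,s^{1-n}=C_1t^{-d_\alpha}.
\]
Let $S':=\bigcup_{y\in Y}\partial B_t(y)$, which satisfies (1).

For $y\in Y$, define
\[
v_y:=u(y)+Mk_s(\max\{\rho_y,t\})\quad\text{on }B_{3s}(y).
\]
This function is constant on $B_t(y)$, so by Proposition \ref{radial} it is $F$-subharmonic away from $\partial B_t(y)$. By \eqref{profile_bounds},
\begin{align}
v_y&\geq u(y)+8Ls>u&&\text{on }B_s(y),\label{inner}\\
v_y&\leq u(y)-4Ls<u&&\text{on }B_{3s}(y)\setminus B_{5s/2}(y).\label{outer}
\end{align}
Let $u'(x)$ be the maximum of $u(x)$ and of all the $v_y(x)$ with $x\in B_{3s}(y)$. By \eqref{outer}, $u'$ is given by the maximum of this same collection of functions on a neighborhood of $x$.

Suppose that $x\notin S'$. Then each $v_y$ in the collection is $F$-subharmonic near $x$. If $x\notin S$, so is $u$. If $x\in S$, then $x\in B_s(y)$ for some $y$, and by \eqref{inner} we can omit $u$ from the maximum. In both cases $u'$ is $F$-subharmonic near $x$.

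It remains to estimate $f:=u'-u\geq0$. Each $v_y$ has Lipschitz constant at most $Mt^{1-q}=\e t^{\alpha-1}$. Since $\Omega$ is convex, $f$ is Lipschitz with constant $2\e t^{\alpha-1}$. Also $C_0Ls=\e t^\alpha(t/s)^{q-2}\leq\e t^\alpha$ by \eqref{scales}, so \eqref{profile_bounds} gives
\[
f\leq3Ls+\frac{Mt^{2-q}}{q-2}\leq\Big(1+\frac1{q-2}\Big)\e t^\alpha.
\]
Hence, for all $x,z\in\Omega$,
\[
|f(x)-f(z)|\leq C\e\min\{t^\alpha,\ t^{\alpha-1}\dist(x,z)\}\leq C\e\dist(x,z)^\alpha,
\]
with $C$ depending only on $q$. This proves (2).
\end{proof}


\subsection{Passing to the limit}


\begin{proof}[Proof of Theorem \ref{sharp_intro}]
Increasing $h$, we may assume that $h(t)\geq t^{d_\alpha}/\log(1/t)$ for small $t$. Then $\cH^h(E)=0$ implies $\dim_\cH E\leq d_\alpha$. The reverse inequality will follow from Theorem \ref{extension_intro} once $u$ has been constructed.

We start from the creased subsolution
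\[
u_0:=\min\{\rho_{x_0}^2,R^2\},\qquad S_0:=\partial B_R(x_0).
\]
The function $u_0$ is non-constant and attains its maximum in $\Omega$, so it is not subharmonic. If $q=\infty$ or $\alpha=1$, then $d_\alpha=n-1$ and $\cH^h(S_0)=0$, and we can take $u=u_0$ and $E=S_0$.

Assume now that $q<\infty$ and $\alpha<1$. Uniform limits of subharmonic functions are subharmonic, so there is an $\e_0>0$ such that no function $v$ with $\sup_\Omega|v-u_0|\leq\e_0$ is subharmonic. Put $t_0:=R/2$. Using Proposition \ref{replacement}, we choose creased subsolutions $(u_j,S_j)$, $j\geq1$, such that $S_j$ consists of $N_j$ spheres of radius $t_j$ centered on $S_{j-1}$, and
\[
\norm{u_j-u_{j-1}}_{C^{0,\alpha}(\Omega)}\leq2^{-j}\e_0,\qquad t_j\leq\frac{t_{j-1}}2,\qquad N_j\,h(4t_j)\leq\frac1j.
\]
The last condition can be met because $h(t)=o(t^{d_\alpha})$, while the constant $C_1$ at the $j$-th step is fixed before $t_j$ is chosen.

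The $u_j$ converge in $C^{0,\alpha}(\Omega)$ to a function $u$, which is not subharmonic by the choice of $\e_0$. Define
\[
E:=\bigcap_{J\geq0}\overline{\bigcup_{j\geq J}S_j}.
\]
Each point of $\Omega\setminus E$ has a neighborhood on which $u_j$ is $F$-subharmonic for all large $j$. Hence $u$ is $F$-subharmonic on $\Omega\setminus E$.

Finally, $\sum_{i>j}t_i\leq t_j$, so $E$ lies within distance $t_j$ of $S_j$ for every $j$. For $j=0$, this shows that $E$ is a compact subset of $\Omega$. For $j\geq1$, it shows that $E$ is covered by $N_j$ sets of diameter at most $4t_j$. Thus $\cH^h(E)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples_intro}]
The eigenvalues of $t\,e\otimes e-I$ are $t-1$, once, and $-1$, repeated $n-1$ times. For the convex cone
\[
\{\mathcal{M}^-_{\lambda,\Lambda}\geq0\}=\{\lambda\tr A^+\geq\Lambda\tr A^-\},
\]
this gives $q-1=(n-1)\Lambda/\lambda$, so $\delta=\lambda/\Lambda$. For $\cP_p$ it gives $\delta=\max\{0,p-n+1\}$. In both cases $q>2$, and Theorems \ref{extension_intro} and \ref{sharp_intro} apply with $d_0=n-1-\delta$.
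\end{proof}


\section{A Shiffman-Type Theorem}\label{section_Shiffman}


When $\delta=0$, the vector field $a(\nabla u)$ is bounded, however large $u$ may be. This lets us run De Giorgi's density estimate for the superlevel sets of $u$ through the singular set.

\begin{proposition}\label{upper_bound}
Let $E\subset X$ be closed with $\cH^{n-1}(E)=0$. Then every $(n-1)$-psh function $u$ on $X\setminus E$ is locally bounded above near $E$.
\end{proposition}
\begin{proof}
Replacing $u$ by $\max\{u,0\}$, we may assume that it is locally bounded on $X\setminus E$, so that \eqref{weak} holds there with $\delta=0$. Let $B_R$ be a small coordinate ball centered at a point of $E$. By Proposition \ref{Hausdorff_capacity}, we can take cutoffs $\chi_j$ as in Definition \ref{capacity}, with $r=1$ and $K=E\cap\overline B_R$. For $t,\e>0$, put
\[
f:=\min\{(u-t)_+/\e,\ 1\},\qquad S_t:=\{x\in B_R\setminus E\ |\ u(x)>t\}.
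\]
Note that $\langle a(\nabla u),\nabla f\rangle=|\nabla f|$ a.e.

Let $\eta\geq0$ be Lipschitz with compact support in $B_R$. Taking $\psi=\eta\chi_jf$ in \eqref{weak} gives
\[
\int\eta\chi_j|\nabla f|\leq\int f\,|\nabla(\eta\chi_j)|.
\]
By the Sobolev inequality, and since $f\leq1$,
\[
\norm{\eta\chi_jf}_{L^{\frac n{n-1}}}\leq C\int f\,|\nabla(\eta\chi_j)|\leq C\int_{S_t}|\nabla\eta|+C\norm{\eta}_{L^\infty}\norm{\nabla\chi_j}_{L^1}.
\]
Letting $j\to\infty$ and then $\e\to0$, we obtain
\[
\Big(\int_{S_t}\eta^{\frac n{n-1}}\Big)^{\frac{n-1}n}\leq C\int_{S_t}|\nabla\eta|,
\]
with $C$ independent of $t$ and $\eta$.

The function $V_t(s):=\vol(S_t\cap B_s)$ is Lipschitz in $s$. Letting $\eta$ approximate the characteristic function of $B_s$, we find that
\[
V_t(s)^{\frac{n-1}n}\leq CV_t'(s)\quad\text{for a.e.\ }s\in(0,R).
\]
If $V_t(R/2)>0$, integrating over $(R/2,R)$ gives $V_t(R)\geq cR^n$, with $c>0$ independent of $t$. But the sets $S_t$ decrease to the empty set, so $V_t(R)\to0$ as $t\to\infty$. Hence $V_t(R/2)=0$ for some $t$. By \eqref{esslimsup}, $u\leq t$ everywhere on $B_{R/2}\setminus E$.
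\end{proof}

Since $F\subset\cP_{n-1}$ when $q=\infty$, Theorem \ref{Shiffman_intro} is the case $G=F$, $\phi=0$ of the following statement.

\begin{theorem}\label{Shiffman}
Let $E\subset X$ be closed with $\cH^{n-1}(E)=0$, let $G$ be a closed subset of the $2$-jet bundle of $X$, and let $u$ be $G$-subharmonic on $X\setminus E$. Suppose that each point of $E$ has a neighborhood $Y$, and a function $\phi\in C^2(Y)$, such that $u+\phi$ is $(n-1)$-psh on $Y\setminus E$. Then $u$ is locally bounded above near $E$, and its canonical extension is $G$-subharmonic on $X$.
\end{theorem}
\begin{proof}
The statement is local. Replacing $u$ by $u+\phi$ and translating $G$ by the $2$-jet of $\phi$, we may assume that $Y=X$ and $\phi=0$. Proposition \ref{upper_bound} gives the upper bound. By Theorem \ref{extension}(a) with $\delta=0$, the canonical extension is $(n-1)$-psh, and hence subharmonic. Proposition \ref{null_sets} shows that it is $G$-subharmonic.
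\end{proof}

\begin{remark}
The set $G$ need not be convex, conical or invariant. We give three examples.
\begin{enumerate}
\item Let $k\geq2$, let $\chi$ be a continuous symmetric $2$-tensor on $X$, and let $f$ be a continuous function on the $1$-jet bundle of $X$. Theorem \ref{Shiffman} applies to the inequalities
\[
\nabla^2u+\chi\in\Sigma_k,\qquad\sigma_k(\nabla^2u+\chi)\geq f(x,u,du).
\]
Any local $\phi$ with $\nabla^2\phi\geq\chi$ will do.
\item Let $X\subset\R^n$, and let $u^{-2}|dx|^2$, $u>0$, be a $C^2$ metric on $X\setminus E$ whose Schouten tensor lies in $\Sigma_k$, $k\geq2$. This means that $u\nabla^2u-\frac12|\nabla u|^2I\in\Sigma_k$, which implies that $u$ is $k$-convex. So the metric is locally bounded below near $E$ by a positive multiple of the Euclidean one, and the condition on $u$ holds across $E$ in the viscosity sense.
\item Consider the associative or coassociative calibration on $\R^7$, or the Cayley calibration on $\R^8$, and suppose that $\nabla^2u$ has non-negative trace on every calibrated plane. The groups $G_2$ and $\mathrm{Spin}(7)$ are transitive on the unit sphere, so each hyperplane $e^\perp$ contains a calibrated plane. The stabilizer of $e$ acts irreducibly on $e^\perp$, so averaging over it shows that $\nabla^2u$ has non-negative trace on $e^\perp$. The plurisubharmonic functions of these three geometries are therefore $(n-1)$-psh, and extend across every closed set of zero $\cH^{n-1}$-measure.
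\end{enumerate}
\end{remark}


\end{document}
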